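\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mn}{M_2(\mathbb C)^{\otimes n}}
\newcommand{\un}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantum Talagrand, KKL and Friedgut by Cauchy--Schwarz]{Quantum Talagrand, KKL and Friedgut's theorems\\ from the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
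We give a short, self-contained proof of the Talagrand inequality of Rouz\'e, Wirth and Zhang for the $L^p$-influences of an operator on $n$ qubits. It covers every $1\le p<2$, with constant $10p/(2-p)$. Earlier proofs invoke the hypercontractivity theorem for the depolarizing semigroup or the equivalent logarithmic Sobolev inequality. Ours consists of Parseval's identity, four applications of the Cauchy--Schwarz inequality and the bound $1+\log y\le y$. The quantum KKL and junta theorems of the same authors follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real function $f$ on the cube $\{-1,1\}^n$ with the uniform measure, and let $D_jf$ be the difference between $f$ and its average over the $j$-th variable. The number $\Inf_jf=\|D_jf\|_2^2$ is the \emph{influence} of that variable. The influences add up to at least $\Var(f)$, so a $\{-1,1\}$-valued function of mean zero has an influence of size at least $1/n$. Kahn, Kalai and Linial \cite{KKL88} raised this bound to a multiple of $\log(n)/n$. Their theorem is contained in Talagrand's inequality \cite{Tal94},
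\begin{equation}\label{eq:classical}
\Var(f)\le C\sum_{j=1}^n\frac{\|D_jf\|_2^2}{1+\log(\|D_jf\|_2/\|D_jf\|_1)}\,.
\end{equation}
A companion result of Friedgut \cite{Fri98} says that a Boolean function whose influences have bounded sum is close to a function of boundedly many variables.

Montanaro and Osborne \cite{MO10} carried these questions over to operators $A\in\Mn$. The average over a variable becomes a normalized partial trace, which yields derivatives $d_jA$, and the norms become normalized Schatten norms. They proved an analogue of \eqref{eq:classical}. For operators, however, the \emph{$L^p$-influences} $\Inf_j^p(A)=\|d_jA\|_p^p$ depend on $p$ even when $A$ is a self-adjoint unitary, and the usual deduction of the KKL theorem breaks down. Rouz\'e, Wirth and Zhang obtained a KKL theorem for each $1\le p<2$ from the following inequality \cite[Theorem 3.6]{RWZ24}: if $\|A\|\le1$, then
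\begin{equation}\label{eq:RWZ}
\Var(A)\le C_p\sum_{j=1}^n\frac{\Inf_j^p(A)\,(1+\Inf_j^p(A))}{1+\log^+(1/\Inf_j^p(A))}\,,\qquad C_p=O\Big(\frac1{2-p}\Big).
\end{equation}
They also proved a quantum version of Friedgut's theorem.

Several routes to \eqref{eq:RWZ} and its corollaries are known. The original one adapts the semigroup method of Cordero-Erausquin and Ledoux \cite{CEL12}. Blecher, Gao and Xu \cite{BGX24} and Jiao, Lin, Luo and Zhou \cite{JLLZ24} use random restrictions and the logarithmic Sobolev inequality, following Kelman et al.\ \cite{KKKMS21}. Chang and Li \cite{CL26} work with the decay of the variance along the semigroup. Each of these takes as an input the quantum hypercontractivity theorem of \cite{MO10}, or its equivalent logarithmic Sobolev form. That theorem was itself deduced from King's inequality for Schatten norms of block matrices \cite{Kin03}.

\medskip

We prove \eqref{eq:RWZ} without any such input. In Theorem \ref{thm:talagrand} we show that, for $\|A\|\le 1$ and $1\le p\le2$,
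\begin{equation}\label{eq:intro}
\Var(A)\le5\sum_{j=1}^n\frac{\Inf_j^p(A)}{1+\big(\frac1p-\frac12\big)\log(1/\Inf_j^p(A))}\,.
\end{equation}
For $p<2$ this gives \eqref{eq:RWZ} with $C_p=10p/(2-p)$. We then recover the quantum KKL theorem (Theorem \ref{thm:kkl}) and the quantum junta theorem (Theorem \ref{thm:junta} and Corollary \ref{cor:junta}), the latter with smaller exponents than in \cite{RWZ24}.

Two observations shorten the argument. First, the only estimate needed is a crude bound on $\|B^*B\|_2$ in terms of the Pauli coefficients of $B$. Pauli matrices multiply like the elements of an abelian group, up to phases. Once the phases are discarded, the bound is a statement about nonnegative numbers, and a direct count proves it without induction on $n$. Second, a single tangent line of the logarithm converts this bound into \eqref{eq:intro}. It replaces the integration along the semigroup and the case analysis of the resulting integrals.

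The ingredients have precedents. Writing the variance as a sum over coordinates and smoothing each derivative is the plan of \cite{KKL88,Tal94}, and it is well known that Bonami's fourth moment inequality \cite{Bon70} suffices on the classical cube; see \cite[Chapter 9]{OD14}. Our Lemma \ref{lem:count} is a non-sharp operator form of that inequality, and its statement is not new. Its proof belongs to the tradition of combinatorial fourth moment estimates, used for Gaussian variables by Simon \cite{Sim76} and Lindsay \cite{Lin90}, for fermions by Lindsay and Meyer \cite{LM92}, and for group algebras in \cite{JPPP13}. Other proofs of moment bounds for qubits and qudits can be found in \cite{QY21,CB21,DGOYZ26}. The tangent line is a familiar device for linearizing logarithmic inequalities. What is offered here is a complete proof of \eqref{eq:RWZ} from first principles in about a page.

\smallskip

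Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} contains the theorems and their proofs. Section \ref{sec:general} lists other algebras to which the argument applies, and Section \ref{sec:discussion} describes its limits.

\section{Quantum Boolean analysis}\label{sec:prelim}

On $\Mn$ we use the normalized trace $\tau=2^{-n}\tr$, the inner product $\langle X,Y\rangle=\tau(X^*Y)$, the norms $\|X\|_p=\tau(|X|^p)^{1/p}$ and the operator norm $\|X\|$. We put $\Var(A)=\|A-\tau(A)\un\|_2^2$. A \emph{quantum Boolean function} is a self-adjoint unitary. Logarithms are natural.

Let $\sigma_0=\un$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The products $\sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n}$, indexed by strings $s\in\{0,1,2,3\}^n$, form an orthonormal basis, and we write $A=\sum_s\widehat A_s\sigma_s$. Set $\supp s=\{j:s_j\ne0\}$ and $|s|=|\supp s|$. We add strings coordinatewise, regarding $\{0,1,2,3\}$ as the Klein four-group with neutral element $0$. The multiplication table of the Pauli matrices then shows that
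\begin{equation}\label{eq:product}
\sigma_s^*\,\sigma_{s+u}=\omega(s,u)\,\sigma_u\qquad\text{with}\qquad|\omega(s,u)|=1.
\end{equation}

For $T\subset\{1,\dots,n\}$, let $E_TA=2^{-|T|}\tr_T(A)\otimes\un_T$. This map erases the coefficients $\widehat A_s$ for which $\supp s$ meets $T$. It is also the average of $\sigma_sA\sigma_s$ over the strings supported in $T$, so $\|E_TA\|\le\|A\|$. An operator in the range of $E_T$ with $|T|\ge n-k$ is called a \emph{$k$-junta}. The derivatives and influences are
\[
d_jA=A-E_{\{j\}}A=\sum_{s:\,s_j\ne0}\widehat A_s\sigma_s,\qquad\Inf_j^p(A)=\|d_jA\|_p^p,\qquad\Inf^p(A)=\sum_{j=1}^n\Inf_j^p(A).
\]
A string $s$ occurs in exactly $|s|$ of the derivatives. Hence Parseval's identity gives
\begin{equation}\label{eq:parseval}
\Var(A)=\sum_{j=1}^n\ \sum_{s:\,s_j\ne0}\frac{|\widehat A_s|^2}{|s|}\,,\qquad\Inf^2(A)=\sum_s|s|\,|\widehat A_s|^2.
\end{equation}

\begin{lemma}\label{lem:norms}
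Let $\|A\|\le1$, $1\le p\le2$ and $a=\Inf_j^p(A)$. Then
\[
a\le1,\qquad\|d_jA\|_1\le a^{1/p},\qquad\|d_jA\|_2^2\le2a.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $\|d_jA\|_1\le\|d_jA\|_p\le\|d_jA\|_2\le\|A\|_2\le1$. For the third, each singular value $\lambda$ of $d_jA$ is at most $2$, so $\lambda^2\le2\lambda^p$.
\end{proof}

\section{Main results for qubits}\label{sec:main}

\subsection{A quantum $L^p$-Talagrand inequality}

Summands belonging to a vanishing influence are read as zero.

\begin{theorem}\label{thm:talagrand}
Let $1\le p\le2$ and $\theta=\frac1p-\frac12$. For every $A\in\Mn$ with $\|A\|\le1$,
\begin{equation}\label{eq:main}
\Var(A)\le5\sum_{j=1}^n\frac{\Inf_j^p(A)}{1+\theta\log(1/\Inf_j^p(A))}\,.
\end{equation}
In particular, \eqref{eq:RWZ} holds for $1\le p<2$ with $C_p=10p/(2-p)$.
\end{theorem}

\begin{proof}
Let $r\ge1$. The inequality $1+\log y\le y$ at $y=r\,5^{-|s|}$ reads
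\begin{equation}\label{eq:tangent}
1+\log r\le|s|\log5+r\,5^{-|s|}.
\end{equation}
Fix $j$, multiply \eqref{eq:tangent} by $|\widehat A_s|^2/|s|$ and sum over the strings with $s_j\neq0$. Using $|s|\ge1$ and Lemma \ref{lem:smoothing} below for $X=d_jA$, we get
\begin{equation}\label{eq:one}
(1+\log r)\sum_{s:\,s_j\ne0}\frac{|\widehat A_s|^2}{|s|}\le(\log5)\,\|d_jA\|_2^2+r\,\|d_jA\|_1\|d_jA\|_2.
\end{equation}
If $a=\Inf_j^p(A)$ is nonzero, take $r=a^{-\theta}$. By Lemma \ref{lem:norms}, $r\ge1$ and the right side is at most
\[
2a\log5+a^{-\theta}a^{1/p}\sqrt{2a}=(2\log5+\sqrt2)\,a\le5a.
\]
Now divide by $1+\log r$ and sum over $j$. By \eqref{eq:parseval}, the result is \eqref{eq:main}. The last assertion follows from $1+\theta x\ge\theta(1+x)$ for $x\ge0$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Every $X\in\Mn$ satisfies $\sum_s5^{-|s|}|\widehat X_s|^2\le\|X\|_1\|X\|_2$.
\end{lemma}

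\begin{proof}
Call the sum $W$ and put $B=\sum_s5^{-|s|}\widehat X_s\sigma_s$. Then $\langle X,B\rangle=W$, and Lemma \ref{lem:count} below gives $\|B^*B\|_2\le W$. Write $X=U|X|$ with $U$ unitary. Two applications of the Cauchy--Schwarz inequality yield
\[
W^2=\big\langle U|X|^{1/2},\,B|X|^{1/2}\big\rangle^2\le\|X\|_1\,\big\langle|X|,B^*B\big\rangle\le\|X\|_1\|X\|_2\,W.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Every $B\in\Mn$ satisfies $\|B^*B\|_2\le\sum_s5^{|s|}|\widehat B_s|^2$.
\end{lemma}

\begin{proof}
Put $b_s=|\widehat B_s|$. Say that $s$ \emph{extends} $t$ if $s_j=t_j$ for all $j\in\supp t$, and define $w_t\ge0$ by $w_t^2=\sum_{s\text{ extends }t}b_s^2$. A string $s$ extends exactly $\binom{|s|}{k}$ strings $t$ with $|t|=k$, so the binomial theorem gives
\begin{equation}\label{eq:binomial}
\sum_t4^{|t|}w_t^2=\sum_s5^{|s|}b_s^2.
\end{equation}

Fix $u$. By \eqref{eq:product}, the coefficient $c_u$ of $\sigma_u$ in $B^*B$ satisfies $|c_u|\le\sum_sb_sb_{s+u}$. Sort the strings $s$ into $4^{|u|}$ classes, according to the string $t$ that agrees with $s$ on $\supp u$ and vanishes elsewhere. If $s$ lies in the class of $t$, then $s$ extends $t$ and $s+u$ extends $t+u$. Apply the Cauchy--Schwarz inequality first within each class and then across the classes:
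\[
|c_u|^2\le\Big(\sum_{t:\,\supp t\subset\supp u}w_tw_{t+u}\Big)^2\le4^{|u|}\sum_tw_t^2\,w_{t+u}^2\le\sum_t4^{|t|}w_t^2\cdot4^{|t+u|}w_{t+u}^2.
\]
The last step uses $|u|\le|t|+|t+u|$. Summing over $u$, we obtain $\|B^*B\|_2^2\le\big(\sum_t4^{|t|}w_t^2\big)^2$, and \eqref{eq:binomial} finishes the proof.
\end{proof}

The proof of Theorem \ref{thm:talagrand} is now complete. The case $p=1$ also contains \cite[Theorem 3.2]{RWZ24}, where the denominators in \eqref{eq:RWZ} are replaced by their square roots.

\begin{remark}
Inequality \eqref{eq:one} does not use the assumption $\|A\|\le1$. The choice $r=\|d_jA\|_2/\|d_jA\|_1$ therefore proves the analogue of \eqref{eq:classical} for every $A\in\Mn$, with $C=1+\log5$. Up to the constant, this is the inequality of \cite[Proposition 11.1]{MO10}.
\end{remark}

\begin{remark}
The growth of $C_p$ cannot be improved. Testing \eqref{eq:RWZ} on $n=1$ and $A=e^{-1/(2-p)}\sigma_3$ gives $C_p\ge p/(2e(2-p))$.
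\end{remark}

\subsection{A quantum KKL theorem}

For a quantum Boolean function of trace zero one has $\Var(A)=1$, and the next statement becomes \cite[Theorem 3.9]{RWZ24}. The deduction is the standard one.

\begin{theorem}\label{thm:kkl}
Let $1\le p<2$. For every $A\in\Mn$ with $\|A\|\le1$,
\[
\max_{1\le j\le n}\Inf_j^p(A)\ge\frac{2-p}{20p}\,\Var(A)\,\frac{\log n}{n}\,.
\]
\end{theorem}

\begin{proof}
Assume $n\ge2$ and call the maximum $m$. If $m\ge n^{-1/2}$, the claim holds because $\Var(A)\le1$ and $\log n\le\sqrt n$. Otherwise each denominator in \eqref{eq:main} exceeds $\frac\theta2\log n$, so $\Var(A)\le10\,nm/(\theta\log n)$.
\end{proof}

\subsection{A quantum junta theorem}

The same tangent line gives the junta theorem. As in \cite{Fri98,RWZ24}, one traces out the qubits of small influence. The second bound below is that of \cite[Theorem 3.11]{RWZ24}, with $26$ in place of $30$.

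\begin{theorem}\label{thm:junta}
Let $A\in\Mn$ be non-scalar and let $\epsilon>0$. Write $I_1=\Inf^1(A)$ and $I_2=\Inf^2(A)$. There is a set $T$ of qubits such that $\|A-E_TA\|_2\le\epsilon$ and such that $k=n-|T|$ satisfies
\[
k\le e^{6I_2/\epsilon^2}\,\frac{I_1^2}{I_2}\qquad\text{and}\qquad k\le2^{26I_2/\epsilon^2}\,\frac{\|A\|_2^4\,I_1^6}{I_2^5}\,.
\]
\end{theorem}

\begin{proof}
Take $r=e^{3I_2/\epsilon^2}$. Multiply \eqref{eq:tangent} by $|\widehat A_s|^2$ and sum over the strings whose support meets a given set $T$. By \eqref{eq:parseval} and Lemma \ref{lem:smoothing},
\[
(1+\log r)\,\|A-E_TA\|_2^2\le I_2\log5+r\,S(T),\qquad S(T):=\sum_{j\in T}\|d_jA\|_1\|d_jA\|_2.
\]
Since $1+\log5<3$, every $T$ with $rS(T)\le I_2$ satisfies $\|A-E_TA\|_2\le\epsilon$.

If $r\|A\|_2I_1\le I_2$, the set of all qubits qualifies, because $\|d_jA\|_2\le\|A\|_2$. In that case $k=0$. Otherwise let $\eta=I_2/(r^2I_1)$ and $T=\{j:\|d_jA\|_1\le\eta\}$. The Cauchy--Schwarz inequality gives $S(T)\le(\eta I_1I_2)^{1/2}=I_2/r$, so this set qualifies. Moreover
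\[
k\le\frac{I_1}{\eta}=r^2\,\frac{I_1^2}{I_2}\le r^2\,\frac{I_1^2}{I_2}\Big(\frac{r\|A\|_2I_1}{I_2}\Big)^4=r^6\,\frac{\|A\|_2^4\,I_1^6}{I_2^5}\,.
\]
Both bounds follow, as $e^{18}<2^{26}$.
\end{proof}

Rounding gives \cite[Corollary 3.12]{RWZ24}, with $52$ in place of $270$.

\begin{corollary}\label{cor:junta}
Let $A$ be a non-scalar quantum Boolean function and let $\epsilon>0$. There is a quantum Boolean $k$-junta $C$ with $\|A-C\|_2\le\epsilon$ and
\[
k\le2^{52\Inf^2(A)/\epsilon^2}\,\frac{\Inf^1(A)^6}{\Inf^2(A)^5}\,.
\]
\end{corollary}

\begin{proof}
Let $B=E_TA$ be given by Theorem \ref{thm:junta} for the accuracy $\epsilon/\sqrt2$, and put $C=\operatorname{sgn}(B)$ with $\operatorname{sgn}(0)=1$. Then $C$ is a self-adjoint unitary in the range of the orthogonal projection $E_T$. Since $\|B\|\le1$,
\[
\langle A,C\rangle=\langle B,C\rangle=\|B\|_1\ge\|B\|_2^2=1-\|A-B\|_2^2.
\]
Hence $\|A-C\|_2^2=2-2\langle A,C\rangle\le2\|A-B\|_2^2\le\epsilon^2$.
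\end{proof}

\section{Generalizations and examples}\label{sec:general}

The Pauli matrices entered only through orthonormality and \eqref{eq:product}. Let $H$ be an abelian group of order $q$. Suppose that a finite-dimensional $C^*$-algebra with a faithful tracial state has an orthonormal basis of unitaries $(\sigma_s)_{s\in H^n}$ satisfying \eqref{eq:product}, with $\sigma_0=\un$. Define $E_T$ and $d_j$ by erasing coefficients as before. Then $E_T$ is the trace-preserving conditional expectation onto a subalgebra, so Lemma \ref{lem:norms} still holds. In the proof of Lemma \ref{lem:count} there are now $q^{|u|}$ classes, and the numbers $4$ and $5$ become $q$ and $q+1$. Nothing else changes, and \eqref{eq:main} holds with the constant $2\log(q+1)+\sqrt2$ in front of the sum.

For $H=\mathbb Z_2$ this covers the classical cube, where the count gives Bonami's sharp weight $3^{|s|}$, and the Clifford algebra on $n$ generators. For $H=\mathbb Z_D^2$ and the basis of clock and shift matrices it covers $n$ qudits of dimension $D$, with a constant of order $\log D$.

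\section{Discussions}\label{sec:discussion}

\subsection{Sharp hypercontractivity}
The sharp theorem of \cite{MO10} has $3$ where Lemma \ref{lem:count} has $5$. The loss is harmless here, since this number affects \eqref{eq:one} only through its logarithm. We obtain no new proof of the sharp theorem. Nor do we treat the abstract von Neumann algebraic statements of \cite[Section 4]{RWZ24}, in which hypercontractivity is a hypothesis and no basis is available.

\subsection{The endpoint $p=2$}
At $p=2$ the logarithmic gain in \eqref{eq:main} disappears, as it must for general contractions. For quantum Boolean functions, Montanaro and Osborne conjectured a KKL theorem for the $L^2$-influences. Jiao, Lin, Luo and Zhou \cite{JLLZ26} have recently given a proof, which combines hypercontractivity with commutator estimates that exploit $A^2=\un$. The argument above does not reach that result.

\end{document}
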